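\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\st}{\mathrel{:}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Neq}[1]{N_{#1}}
\newcommand{\Nge}[1]{N_{\ge#1}}
\newcommand{\Nwt}[1]{N^{\ast}_{#1}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\evec}{\boldsymbol{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}

\begin{document}

\title{Asymptotic Ramsey numbers for\\ nearly regular induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s, Fajtlowicz and Staton asked how many vertices force a
regular induced subgraph of order at least~$k$. The published bounds
are quadratic from below and exponential from above.
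We solve the problem asymptotically when the degrees are allowed to
differ by~$s$, where $s/\sqrt k\to\infty$ and $s/k\to0$.
The answer is $(\frac12+o(1))k^2/s$, and it is the same for subgraphs
of order exactly~$k$. The order of magnitude is $k^2/s$ as soon as $s$
exceeds a constant multiple of~$\sqrt k$. In particular, every graph on
$n$ vertices has an induced subgraph of order $\lfloor n^{2/3}\rfloor$
whose degrees differ by $O(n^{1/3})$.
If vertices may be taken fractionally, then $k+\lceil k^2/(2s)\rceil$
vertices suffice for every $s>0$. For $s=1$ this is optimal apart from
a logarithmic factor. The upper bounds come from applying the
Knaster--Kuratowski--Mazurkiewicz lemma to a flow on vertex weights.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are natural.
The \textit{spread} of a graph is its maximum degree minus its minimum
degree. For an integer $k\ge1$ and a real number $s\ge0$, let
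$\Neq k(s)$ be the least $n$ such that every graph on $n$ vertices has
an induced subgraph of order $k$ and spread at most~$s$.
Define $\Nge k(s)$ in the same way, with order \textit{at least}~$k$,
and put
\[
   f(n,s)=\max\bigl\{k\st n\ge\Nge k(s)\bigr\}.
\]

We also need a fractional version. A \textit{weighting} of $G$ is a
vector $\xvec\in[0,1]^{V(G)}$. Its \textit{order} is $\sum_v x_v$, and
the \textit{degree} of a vertex $v$ is
\[
    D_v(\xvec)=\sum_{u\st uv\in E(G)}x_u .
\]
The \textit{spread} of $\xvec$ is the greatest difference between the
degrees of two vertices of positive weight. Let $\Nwt k(s)$ be the
least $n$ such that every graph on $n$ vertices has a weighting of
order $k$ and spread at most~$s$. Induced subgraphs are the weightings
with values in $\{0,1\}$, and a weighting can be scaled down without
increasing its spread. Hence
\[
    k\le\Nwt k(s)\le\Nge k(s)\le\Neq k(s).
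\]

The case $s=0$ is the problem of Erd\H{o}s, Fajtlowicz and
Staton~\cite{E92,FMRS} on regular induced subgraphs.
Random graphs with unequal edge probabilities were used by Bollob\'as
(see~\cite{CG}) and by Alon, Krivelevich and Sudakov~\cite{AKS} to give
nearly quadratic lower bounds. Dyson and McKay~\cite{DM} recently
reached $\Nge k(0)\ge((2e)^{-1}-o(1))k^2$.
In the other direction, the only published bounds that we know for
general $k$ are the exponential ones from Ramsey's theorem.
So the basic question is whether these random graphs are anywhere near
extremal. Regular induced subgraphs of polynomial order have been found
in $G(n,\frac12)$~\cite{KSW} and, under two unproved hypotheses, in some
heterogeneous models~\cite{Levy}, but those arguments say nothing about
an arbitrary graph.

The closest earlier work on arbitrary graphs is~\cite{AKS}, where the
ratio of the maximum and minimum degrees is bounded. Theorem~1.2 of that
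paper, applied to a graph or its complement, shows that for small fixed
$\eps>0$ every large graph has an induced subgraph whose spread is at
most $\eps$ times its order, and which contains a proportion
\[
    \exp\bigl(-O(\eps^{-2}\log\eps^{-1})\bigr)
\]
of the vertices. A bound of this form is empty once $\eps$ falls below
$(\log n)^{-1/2}$. We know of no published polynomial upper bound on
$\Nge k(k^{1-c})$ for any fixed $c>0$.

We show here that the correct proportion is asymptotic to~$2\eps$, and
that this remains so until the spread comes down to the square root of
the order. Throughout that range, heterogeneous random graphs are
asymptotically extremal among all graphs.

\begin{thm}\label{t:main}
There is an absolute constant $C$ such that, for $1\le k<n$, every graph
on $n$ vertices has an induced subgraph of order exactly $k$ and spread
at most
\[
     \frac{k^2}{2(n-k)}+C\sqrt k .
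\]
\end{thm}

\begin{thm}\label{t:asymp}
If $s/\sqrt k\to\infty$ and $s/k\to0$, then
\[
    \Neq k(s)=\bigl(\tfrac12+o(1)\bigr)\frac{k^2}{s}
    \qquad\text{and}\qquad
    \Nge k(s)=\bigl(\tfrac12+o(1)\bigr)\frac{k^2}{s}.
\]
Moreover, there is a constant $C_0$ such that both numbers lie between
$k^2/(4s)$ and $3k^2/s$ whenever $C_0\sqrt k\le s\le k$.
\end{thm}

In terms of the inverse function, Theorem~\ref{t:asymp} says that
\[
    f(n,s)=(1+o(1))\sqrt{2ns}
    \qquad\text{if $s/n^{1/3}\to\infty$ and $s/n\to0$.}
\]
The term $C\sqrt k$ in Theorem~\ref{t:main} comes only from rounding a
weighting to a set of vertices. For weightings we can treat every
positive~$s$.

\begin{thm}\label{t:weighted}
For all $k\ge2$ and $s>0$,
\[
    \frac{k^2}{2^{15}(s+\log k)}\le\Nwt k(s)
    \le k+\biggl\lceil\frac{k^2}{2s}\biggr\rceil .
\]
\end{thm}

Thus $\Nwt k(1)=k^{2+o(1)}$, and the exponent of Bollob\'as is the
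right one for the fractional problem with degrees differing by at most
one. We do not improve the bounds for exactly regular subgraphs.
Our results do suggest what the answer should be.\\
Q. Is $\Nge k(s)=\Theta\bigl(k^2/(s+1)\bigr)$ for all $0\le s\le k$?

Section~\ref{s:weighted} contains the main idea, which gives the upper
bound in Theorem~\ref{t:weighted}. Theorem~\ref{t:main} is deduced from
it in Section~\ref{s:round}. Section~\ref{s:lower} supplies the matching
lower bound for Theorem~\ref{t:asymp}. The lower bound in
Theorem~\ref{t:weighted} uses a different construction, given in
Section~\ref{s:nested}.

\section{A weighted quadratic bound}\label{s:weighted}

We start with the fractional problem, where no error term is needed.

\begin{thm}\label{t:flow}
Let $s>0$ and $n\ge k+k^2/(2s)$. Then every graph on $n$ vertices has a
weighting of order $k$ and spread at most~$s$.
\end{thm}

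The plan is to let weight flow from one vertex to another whenever the
degree of the second exceeds that of the first by more than~$s$.
Each unit of weight that moves adds at least $s$ to the weighted number
of edges, so at most $k^2/(2s)$ units can ever move.
If the theorem fails, then from every starting point some vertex
eventually has weight greater than~1. We use topology to find a starting
point from which \textit{every} vertex has weight greater than~1 at some
time. That requires more than $n-k$ units to move.

Shifting weight towards a vertex of larger degree goes back to Motzkin
and Straus~\cite{MS}. Our flow is the replicator equation (see~\cite{HS})
with a threshold inserted, and the increase of the quadratic form along
the replicator flow is classical. The topological input is the following
lemma of Knaster, Kuratowski and Mazurkiewicz. Write
\[
    \varSigma=\Bigl\{\xvec\in\Reals^n\st x_u\ge0\text{ for all $u$},\;
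       \sum_{u=1}^n x_u=k\Bigr\}.
\]

\begin{lemma}[\cite{KKM}]\label{l:kkm}
Let $F_1,\ldots,F_n$ be closed subsets of $\varSigma$. Suppose that
each $\xvec\in\varSigma$ belongs to $F_u$ for some $u$ with $x_u>0$.
Then $F_1\cap\cdots\cap F_n\ne\emptyset$.
\end{lemma}

Fix $s>0$ and a graph $G$ with vertices $\{1,\ldots,n\}$.
We use the formula for $D_v(\xvec)$ for all $\xvec\in\Reals^n$, and write
$z_+=\max\{z,0\}$. Define
\begin{align*}
   r_{uv}(\xvec)&=x_ux_v\bigl(D_u(\xvec)-D_v(\xvec)-s\bigr)_+,\\
   R(\xvec)&=\sum_{u=1}^n\sum_{v=1}^n r_{uv}(\xvec).
\end{align*}
Here $r_{uv}$ is the rate at which weight moves from $v$ to~$u$, so the
flow is given by
\begin{equation}\label{flow}
    \frac{dx_u}{dt}=\sum_{v=1}^n\bigl(r_{uv}(\xvec)-r_{vu}(\xvec)\bigr)
    \qquad(1\le u\le n).
\end{equation}

\begin{lemma}\label{l:flow}
For each $\xvec(0)\in\varSigma$, the system~\eqref{flow} has a unique
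solution $\xvec(t)$ for $t\ge0$. It stays in $\varSigma$ and is jointly
continuous in $t$ and~$\xvec(0)$. Moreover,
\begin{itemize}\itemsep=0pt
  \item[(i)] if $x_u(0)=0$, then $x_u(t)=0$ for all $t\ge0$;
  \item[(ii)] $\int_0^T R(\xvec(t))\,dt\le k^2/(2s)$ for all $T\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
The right side of~\eqref{flow} is locally Lipschitz on $\Reals^n$, so
solutions exist locally, are unique, and depend continuously on the
starting point. The equation for $x_u$ has the form
$dx_u/dt=x_ug_u(\xvec)$ with $g_u$ continuous. Therefore
\[
    x_u(t)=x_u(0)\exp\biggl(\,\int_0^t g_u(\xvec(\tau))\,d\tau\biggr).
\]
This proves~(i) and shows that no coordinate becomes negative.
The right sides of~\eqref{flow} sum to zero, so the solution remains in
the compact set~$\varSigma$. In particular it exists for all $t\ge0$.

For~(ii), let
\[
     Q(\xvec)=\sum_{uv\in E(G)}x_ux_v .
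\]
On $\varSigma$ we have $0\le Q\le k^2/2$, and
$\partial Q/\partial x_u=D_u$. Since $r_{uv}\ge0$ on $\varSigma$, with
$r_{uv}=0$ unless $D_u-D_v>s$,
\[
    \frac{dQ}{dt}
    =\sum_{u,v}D_u\,(r_{uv}-r_{vu})
    =\sum_{u,v}r_{uv}\,(D_u-D_v)\ge sR .
\]
Integration over $[0,T]$ gives~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flow}]
The weightings of order $k$ form the nonempty compact set
$W=\varSigma\cap[0,1]^n$. Suppose that all of them have spread greater
than~$s$. Then $R$ is positive on $W$, so $R\ge\rho$ on $W$ for some
$\rho>0$. Fix $T>k^2/(2s\rho)$. By Lemma~\ref{l:flow}(ii), no solution
can lie in $W$ throughout $[0,T]$.

For $\xvec\in\varSigma$, let $\xvec(t)$ be the solution starting at
$\xvec$, and define the \textit{peak} of vertex $u$ to be
\[
      p_u(\xvec)=\max_{0\le t\le T}x_u(t).
\]
Each $p_u$ is continuous on $\varSigma$, and we have just shown that
\begin{equation}\label{peak}
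      \max_{u}\,p_u(\xvec)>1\qquad\text{for all $\xvec\in\varSigma$}.
\end{equation}

Consider the closed sets
\[
     F_u=\bigl\{\xvec\in\varSigma\st p_u(\xvec)=\max\nolimits_v p_v(\xvec)\bigr\}.
\]
Every $\xvec\in\varSigma$ lies in some $F_u$. For that $u$ we have
$p_u(\xvec)>1$ by~\eqref{peak}, and so $x_u>0$ by Lemma~\ref{l:flow}(i).
Lemma~\ref{l:kkm} now gives a point $\xvec$ at which all $n$ peaks are
equal. By~\eqref{peak}, all of them exceed~1.

Follow the solution starting at this point. From~\eqref{flow} we have
$dx_u/dt\le\sum_v r_{uv}$, and the right side is nonnegative. Hence
\[
     1-x_u<p_u(\xvec)-x_u\le\int_0^T\sum_{v=1}^n r_{uv}(\xvec(t))\,dt
     \qquad(1\le u\le n).
\]
Summing over $u$ and applying Lemma~\ref{l:flow}(ii), we obtain
\[
     n-k<\int_0^T R(\xvec(t))\,dt\le\frac{k^2}{2s},
\]
contrary to the assumption on~$n$.
\end{proof}

The symmetry of adjacency enters through the identity
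$\partial Q/\partial x_u=D_u$, and it cannot be dispensed with.
In a transitive tournament, the out-degrees within any $k$ vertices run
from 0 to~$k-1$.

\section{Proof of Theorem~\ref{t:main}}\label{s:round}

To turn a weighting into a set of vertices we remove one binary digit at
a time, in the manner of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}.
Each step uses Spencer's discrepancy theorem.

\begin{lemma}[\cite{Spencer}]\label{l:spencer}
There is an absolute constant $K$ with the following property.
For every real $m\times m$ matrix $(b_{vi})$ with entries in $[-1,1]$,
there are signs $\xi_1,\ldots,\xi_m\in\{-1,1\}$ such that
$\abs{\sum_i b_{vi}\xi_i}\le K\sqrt m$ for every~$v$.
\end{lemma}

By padding with zeros, the same holds for a matrix with at most $m$ rows
and at most $m$ columns. Once a vertex has weight zero we can ignore its
degree, and this makes the error in the next lemma independent of the
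order of the graph.

\begin{lemma}\label{l:round}
Let $\xvec$ be a weighting of $G$ whose order $k$ is a positive integer.
Then there is a set $S$ of $k$ vertices of positive weight such that,
for every $v\in S$, the degree of $v$ in $G[S]$ differs from
$D_v(\xvec)$ by at most $3K\sqrt k$.
\end{lemma}
\begin{proof}
Let $G$ have $n$ vertices, and choose a positive integer $J$ with
$n2^{-J}\le\frac12K\sqrt k$. We construct weightings
$\xvec^{(J)},\ldots,\xvec^{(0)}$ of order $k$ such that every entry of
$\xvec^{(j)}$ is a multiple of~$2^{-j}$. An entry which is zero will
never be changed.

To obtain $\xvec^{(J)}$, replace each number $2^Jx_v$ by its floor or its
ceiling in such a way that the sum is still the integer $2^Jk$, and
divide by~$2^J$. This changes each degree by at most $\frac12K\sqrt k$.

Now suppose that $\xvec^{(j)}$ is given, where $j\ge1$. The set $V_j$ of
vertices with positive weight in $\xvec^{(j)}$ has at most $2^jk$
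elements. Since $2^jk$ is even, the number of vertices $v$ for which
$2^jx^{(j)}_v$ is odd is even. Arrange these vertices in disjoint pairs
$(u_i,w_i)$. Writing $\evec_u$ for the unit vector at $u$, define
\[
     b_{vi}=D_v(\evec_{u_i}-\evec_{w_i})\in\{-1,0,1\}\qquad(v\in V_j).
\]
This matrix has at most $2^jk$ rows and at most $2^jk$ columns. Take the
signs $\xi_i$ given by Lemma~\ref{l:spencer} and put
\[
     \xvec^{(j-1)}=\xvec^{(j)}+2^{-j}\sum_i\xi_i(\evec_{u_i}-\evec_{w_i}).
\]
The odd multiples of $2^{-j}$ have moved by $2^{-j}$ and the other
entries are unchanged. So the new entries lie in $[0,1]$, are multiples
of $2^{-(j-1)}$, and have sum~$k$. For $v\in V_j$,
\[
    \bigl|D_v(\xvec^{(j-1)})-D_v(\xvec^{(j)})\bigr|
    \le 2^{-j}K\sqrt{2^jk}=2^{-j/2}K\sqrt k .
\]

Finally, $\xvec^{(0)}$ is the characteristic vector of a set $S$ of $k$
vertices. Each $v\in S$ has $x_v>0$ and belongs to every $V_j$, so its
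degree has changed in total by at most
\[
    \Bigl(\tfrac12+\sum_{j\ge1}2^{-j/2}\Bigr)K\sqrt k<3K\sqrt k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:flow}, there is a weighting of order $k$ and spread at
most $k^2/(2(n-k))$. Lemma~\ref{l:round} converts it into an induced
subgraph of order $k$, and the spread grows by at most $6K\sqrt k$.
So we can take $C=6K$.
\end{proof}

\section{Proof of Theorem~\ref{t:asymp}}\label{s:lower}

It remains to show that the constant $\frac12$ cannot be lowered.
The model below is the additive one of~\cite[Section~2]{DM}, except that
the vertex parameters are equally spaced and fill the whole unit
interval. As in~\cite{AKS}, we compare the vertices at the two ends of a
set. Some care is needed in the union bound to avoid losing a logarithm.

We use Hoeffding's inequality~\cite{Hoeffding} in the following form.
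If $Z=\sum_e c_eX_e$, where the $X_e$ are independent random variables
with values in $\{0,1\}$ and the $c_e$ are real numbers, not all zero,
then
\begin{equation}\label{hoeffding}
    \Pr(Z\le\E Z-\tau)\le\exp\Bigl(-2\tau^2\big/\sum\nolimits_e c_e^2\Bigr)
    \qquad(\tau\ge0).
\end{equation}

\subsection*{The random graph model}

Suppose that
\begin{equation}\label{params}
    0<\eps\le\tfrac12,\qquad k\ge12/\eps,\qquad s\ge32\eps^{-3/2}\sqrt k,
\end{equation}
and let
\[
     n=\biggl\lfloor\frac{(1-\eps)k^2}{2s}\biggr\rfloor .
\]
Let $G$ be the random graph on $\{1,\ldots,n\}$ in which the edges are
independent and $ij$ has probability $(i+j)/(2n)$.

\begin{lemma}\label{l:oneset}
Assume~\eqref{params}. For every set $S$ of $\ell\ge k$ vertices, there
is some $c\in S$ such that
\[
    \Pr(G[S]\text{~has spread at most $s$})
    \le e^{-4\ell}\prod_{i\in S}e^{-\abs{i-c}/\ell}.
\]
\end{lemma}
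\begin{proof}
Let $r=\lceil\eps\ell/4\rceil$. Since $\ell\ge12/\eps\ge24$, we have
$r\le\ell/2$ and
\begin{equation}\label{ell}
    (\ell-2)(\ell-r)\ge(1-\eps/4-3/\ell)\ell^2\ge(1-\eps/2)k^2 .
\end{equation}
Let $L$ consist of the $r$ least elements of $S$, and $U$ of the $r$
greatest. Put
\[
     w=\frac1r\Bigl(\,\sum_{i\in U}i-\sum_{i\in L}i\Bigr),
     \qquad c=\max L .
\]
Matching the elements of $L$ and $U$ in increasing order shows that
$w\ge\ell-r\ge\ell/2$. The sum of $\abs{i-c}$ over $L\cup U$ is $rw$,
while every other $i\in S$ has $\abs{i-c}\le\min U-\max L\le w$. Thus
\begin{equation}\label{cluster}
     \sum_{i\in S}\abs{i-c}\le\ell w .
\end{equation}

For $i\in S$, let $y_i$ be $1$ on $U$, $-1$ on $L$ and $0$ elsewhere, and
let $d_i$ be the degree of $i$ in $G[S]$. Define $Z=\sum_{i\in S}y_id_i$.
If $G[S]$ has spread at most $s$, then $Z\le rs$. On the other hand,
$\E d_i=\bigl((\ell-2)i+\sum_{j\in S}j\bigr)/(2n)$, so by~\eqref{ell}
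\[
    \E Z=\frac{r(\ell-2)w}{2n}\ge\frac{1-\eps/2}{1-\eps}\,rs
    \ge\frac{rs}{1-\eps/2}.
\]
The edge $ij$ contributes $y_i+y_j$ to $Z$. Since $\sum_i y_i=0$, the
squares of these coefficients sum to $(\ell-2)\sum_i y_i^2=2r(\ell-2)$.
Applying~\eqref{hoeffding} with $\tau=\frac12\eps\E Z$, and then using
$r\ge\eps\ell/4$ and $\ell-2\ge\ell/2$, we find that
\[
    \Pr(Z\le rs)
    \le\exp\biggl(-\frac{\eps^2r(\ell-2)w^2}{16n^2}\biggr)
    \le\exp\biggl(-\frac{\eps^3\ell^2w^2}{128n^2}\biggr).
\]
By~\eqref{params}, $n^2\le k^4/(4s^2)\le\eps^3\ell^3/4096$. The last
bound is therefore at most $\exp(-32w^2/\ell)$. As $w\ge\ell/2$, we have
$32w^2/\ell\ge16w\ge4\ell+w$, and the lemma follows from~\eqref{cluster}.
\end{proof}

\subsection*{The union bound}

\begin{lemma}\label{l:lower}
If~\eqref{params} holds, then $\Nge k(s)>(1-\eps)k^2/(2s)$.
\end{lemma}
\begin{proof}
We must show that $\Nge k(s)>n$, and can assume that $n\ge k$.
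Fix $\ell\ge k$ and sum the bound of Lemma~\ref{l:oneset} over all $c$
and all sets of $\ell$ vertices. Since
$\sum_{z\in\mathbb Z}e^{-\abs z/\ell}\le1+2\ell\le3\ell$, the probability
that $G$ has an induced subgraph of order $\ell$ and spread at most $s$
is at most
\[
    e^{-4\ell}\sum_{c=1}^n\frac1{\ell!}
       \biggl(\,\sum_{i=1}^n e^{-\abs{i-c}/\ell}\biggr)^{\ell}
    \le ne^{-4\ell}\,\frac{(3\ell)^\ell}{\ell!}
    \le n(3e^{-3})^\ell\le ne^{-\ell}.
\]
The sum over $\ell\ge k$ is at most $2k^2e^{-k}$, which is less than~1
because $k\ge24$. So some graph on $n$ vertices has no induced subgraph
of order at least $k$ and spread at most~$s$. Its induced subgraphs have
the same property, so $\Nge k(s)>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asymp}]
For $s>C\sqrt k$, Theorem~\ref{t:main} gives
\begin{equation}\label{upper}
    \Nge k(s)\le\Neq k(s)\le
    k+\biggl\lceil\frac{k^2}{2(s-C\sqrt k\,)}\biggr\rceil .
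\end{equation}
If $s/\sqrt k\to\infty$ and $s/k\to0$, then $k\to\infty$ and the right
side is $(\frac12+o(1))k^2/s$. In that case~\eqref{params} eventually
holds for each fixed $\eps\in(0,\frac12]$, so Lemma~\ref{l:lower} gives
the matching lower bound.

For the second claim, take $C_0=\max\{2C,91\}$ and suppose that
$C_0\sqrt k\le s\le k$. Then~\eqref{params} holds with $\eps=\frac12$,
which gives the lower bound $k^2/(4s)$. The right side of~\eqref{upper}
is at most $k+k^2/s+1\le3k^2/s$.
\end{proof}

\section{A construction with nested neighbourhoods}\label{s:nested}

The argument of Section~\ref{s:lower} cannot detect a spread much smaller
than~$\sqrt k$. To complete Theorem~\ref{t:weighted} we use graphs in
which certain differences of degrees are sums of nonnegative terms, so
that no choice of weights can make them cancel.

Let $m,h$ be positive integers with $n=mh\ge3$. The vertices are the
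pairs $(i,a)$ with $1\le i\le m$ and $1\le a\le h$. Those with first
coordinate $i$ form \textit{chain}~$i$. Given numbers
$c_{ij}=c_{ji}\in\{1,\ldots,2h\}$ for $i\ne j$, join $(i,a)$ to $(j,b)$
if $i\ne j$ and $a+b\ge c_{ij}$.

If $a\le a'$, every neighbour of $(i,a)$ is a neighbour of $(i,a')$.
The additional neighbours of $(i,a')$ are the vertices $(j,b)$ with
$j\ne i$ and
\[
     a+b<c_{ij}\le a'+b .
\]
We say that these vertices \textit{separate} $(i,a)$ from $(i,a')$.

\begin{lemma}\label{l:separate}
The numbers $c_{ij}$ can be chosen so that the following holds for all
$t\ge1$. Let $I,J\subseteq\{1,\ldots,m\}$ be disjoint sets of size~$t$.
Let $a_i\le a'_i$ for $i\in I$, and $b_j$ for $j\in J$, be elements of
$\{1,\ldots,h\}$, and suppose that
\[
     w=\sum_{i\in I}(a'_i-a_i)\ge64h\log n .
\]
Then there are at least $tw/(4h)$ pairs $(i,j)\in I\times J$ such that
$(j,b_j)$ separates $(i,a_i)$ from $(i,a'_i)$.
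\end{lemma}
\begin{proof}
Choose the numbers $c_{ij}$ for $i<j$ independently and uniformly.
Fix $I$, $J$ and the numbers $a_i,a'_i,b_j$. The pair $(i,j)$ is counted
with probability $(a'_i-a_i)/(2h)$, and these events are independent
because $I$ and $J$ are disjoint. The expected count is
$\mu=tw/(2h)\ge32t\log n$. By the Chernoff bound, the count is less than
$\mu/2$ with probability at most $e^{-\mu/8}\le n^{-4t}$.

For each $t$ there are at most $(mh^2)^t(mh)^t\le n^{3t}$ choices to
consider. So the probability that any of them fails is at most
$\sum_{t\ge1}n^{-t}<1$.
\end{proof}

\begin{lemma}\label{l:nested}
Let $G$ be the graph given by Lemma~\ref{l:separate}. If $k\ge8m$ and
$k\ge512h\log n$, then every weighting of $G$ of order $k$ has spread
at least $k^2/(128n)$.
\end{lemma}
\begin{proof}
Let $\xvec$ be a weighting of order $k$ and spread~$s$. Let $y_i\le h$ be
the total weight of chain~$i$, and renumber the chains so that
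$y_1\ge\cdots\ge y_m$. Take the least $t$ with $y_1+\cdots+y_t\ge k/4$.
The first $\min\{2t,m\}$ chains have total weight less than
$2(k/4+h)\le3k/4$. It follows that $2t<m$ and that
\begin{equation}\label{heavy}
     y_j\ge\frac{k}{4m}\qquad(1\le j\le2t).
\end{equation}

Put $I=\{1,\ldots,t\}$ and $J=\{t+1,\ldots,2t\}$. For $i\in I$, let $a_i$
and $a'_i$ be the least and greatest $a$ such that $(i,a)$ has positive
weight. Since no weight exceeds~1, we have $a'_i-a_i\ge y_i-1$. Hence
\[
     w=\sum_{i\in I}(a'_i-a_i)\ge k/4-m\ge k/8\ge64h\log n .
\]
For $j\in J$, let $q_j(b)$ be the number of $i\in I$ such that $(j,b)$
separates $(i,a_i)$ from $(i,a'_i)$. Choose $b_j\in\{1,\ldots,h\}$ to
minimise~$q_j$. Using the nesting of the neighbourhoods, then~\eqref{heavy}
and Lemma~\ref{l:separate}, we obtain
\begin{align*}
    ts&\ge\sum_{i\in I}\bigl(D_{(i,a'_i)}(\xvec)-D_{(i,a_i)}(\xvec)\bigr)
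      \ge\sum_{j\in J}\sum_{b=1}^h x_{(j,b)}\,q_j(b)\\
      &\ge\sum_{j\in J}y_j\,q_j(b_j)
      \ge\frac{k}{4m}\cdot\frac{tw}{4h}\ge\frac{tk^2}{128n}.\qedh\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weighted}]
The upper bound is Theorem~\ref{t:flow}. For the lower bound, let
\[
    m=\Bigl\lfloor\frac k8\Bigr\rfloor,\qquad
    h=\Bigl\lfloor\frac{k}{1024(s+\log k)}\Bigr\rfloor .
\]
If $h=0$, the claim follows from $\Nwt k(s)\ge k$.
Otherwise $k\ge1024\log2$, so $n=mh\ge3$. Since $n\le k^2$, we have
$512h\log n\le1024h\log k\le k$, and Lemma~\ref{l:nested} applies.
Also $ns<k^2/128$, so the graph in that lemma has no weighting of order
$k$ and spread at most~$s$. Therefore
\[
    \Nwt k(s)>mh\ge\frac k{16}\cdot\frac{k}{2048(s+\log k)}
    =\frac{k^2}{2^{15}(s+\log k)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS}
N.~Alon, M.~Krivelevich and B.~Sudakov,
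Large nearly regular induced subgraphs,
\textit{SIAM J. Discrete Math.} \textbf{22} (2008), 1325--1337.

\bibitem{CG}
F.~R.~K.~Chung and R.~L.~Graham,
\textit{Erd\H{o}s on Graphs: His Legacy of Unsolved Problems},
A.~K.~Peters, 1998.

\bibitem{DM}
P.~W.~Dyson and B.~D.~McKay,
Ramsey numbers for regular induced subgraphs,
arXiv:2604.08215 (2026).

\bibitem{E92}
P.~Erd\H{o}s,
On some of my favourite problems in various branches of combinatorics,
\textit{Ann. Discrete Math.} \textbf{51} (1992), 69--79.

\bibitem{FMRS}
S.~Fajtlowicz, T.~McColgan, T.~Reid and W.~Staton,
Ramsey numbers for induced regular subgraphs,
\textit{Ars Combin.} \textbf{39} (1995), 149--154.

\bibitem{Hoeffding}
W.~Hoeffding,
Probability inequalities for sums of bounded random variables,
\textit{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{HS}
J.~Hofbauer and K.~Sigmund,
\textit{Evolutionary Games and Population Dynamics},
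Cambridge University Press, 1998.

\bibitem{KKM}
B.~Knaster, C.~Kuratowski and S.~Mazurkiewicz,
Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe,
\textit{Fund. Math.} \textbf{14} (1929), 132--137.

\bibitem{KSW}
M.~Krivelevich, B.~Sudakov and N.~Wormald,
Regular induced subgraphs of a random graph,
\textit{Random Structures Algorithms} \textbf{38} (2011), 235--250.

\bibitem{Levy}
A.~E.~Levy,
The lower-bound problem for regular induced subgraphs of type-based
random graphs, arXiv:2608.08169 (2026).

\bibitem{LSV}
L.~Lov\'asz, J.~Spencer and K.~Vesztergombi,
Discrepancy of set-systems and matrices,
\textit{European J. Combin.} \textbf{7} (1986), 151--160.

\bibitem{MS}
T.~S.~Motzkin and E.~G.~Straus,
Maxima for graphs and a new proof of a theorem of Tur\'an,
\textit{Canad. J. Math.} \textbf{17} (1965), 533--540.

\bibitem{Spencer}
J.~Spencer,
Six standard deviations suffice,
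\textit{Trans. Amer. Math. Soc.} \textbf{289} (1985), 679--706.

\end{thebibliography}

\end{document}
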